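\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Da}{\mathcal{D}^{\alpha}_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}

\begin{document}

\title{\textbf{Complete sets of conservation laws for time-fractional\\
subdiffusion and diffusion-wave equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conservation laws of the equation $\Da u=\nabla\cdot(k(u)\nabla u)$ with the Riemann-Liouville or Caputo derivative of order $\alpha\in(0,1)\cup(1,2)$ are classified in every space dimension. The conserved vectors may depend analytically on derivatives of any order and on linear memory integrals of these derivatives. For every nonconstant $k>0$ it is proved that each conservation law is determined by a multiplier $v(t,x)$ harmonic in $x$, and an exact criterion for $v$ to occur is given. If the memory integrals are fractional integrals and derivatives, the multipliers are precisely the polynomials in $t$ with harmonic coefficients. For laws that follow formally from the equation, the classification holds for smooth conserved vectors and all noninteger $\alpha>0$. For the linear equation all conserved vectors built from fractional integrals and derivatives are found. Laws not reducible to the constancy of the initial data exist among them if and only if $\alpha$ is rational.
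\end{abstract}

\section{Introduction}

The problem of finding \emph{all} conservation laws of time-fractional diffusion equations (TFDEs) is studied. For the classical nonlinear equation $u_t=(k(u)u_x)_x$ the answer goes back to Dorodnitsyn and Svirshchevskii: there are two independent local laws, with multipliers $1$ and $x$ (see \cite{PI}).

For fractional equations, Lukashchuk \cite{L} combined Ibragimov's nonlinear self-adjointness \cite{Ibr} with fractional Noether operators. In one space dimension he derived from point symmetries four laws for nonlinear subdiffusion and six for the nonlinear diffusion-wave equation, for each type of derivative. In the Riemann-Liouville case, two laws of each list were obtained only for $k=u^{2\alpha/(1-\alpha)}$. The method was developed for functions of linear integro-differential variables in \cite{L2} and applied to the multidimensional linear equation in \cite{HDL}. Later, Cardone and Frasca-Caccia \cite{CF} gave a sufficient condition valid for any order: if $\rho(t)\Da u$ is a total time derivative, then $\rho$ and $x\rho$ are multipliers. They deduced that the Riemann-Liouville equation has at least $2([\alpha]+1)$ laws. These works construct conservation laws. To the best of our knowledge, no proof of completeness has been given. One obstacle is that the relations satisfied on solutions by the infinitely many nonlocal variables are not known in advance.

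In this paper the completeness problem is solved. The main result, Theorem~\ref{T:main}, states that for nonconstant $k$ every conserved vector, analytic in the derivative and memory variables, is equivalent to
\begin{equation}\label{Cv}
C_v:\qquad C^t=Pu,\qquad C^x=K(u)\nabla v-v\,k(u)\nabla u\qquad(K'=k)
\end{equation}
for exactly one function $v(t,x)$, where $\Delta v=0$ and $P$ is a linear memory operator with $\partial_tP=v\Da$. So the condition of \cite{CF}, in its multidimensional form, is also necessary. The Riemann-Liouville lists of \cite{L} turn out to be the first terms of an infinite series that does not depend on $k$. The proof has an algebraic part (Theorem~\ref{T:formal}) and an analytic part (Theorem~\ref{T:hidden}), which shows that nonlinearity destroys all hidden relations between the nonlocal variables. The linear equation does have such relations, and its conservation laws depend on the arithmetic nature of $\alpha$ (Theorem~\ref{T:lin}).

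Multipliers, Euler operators and homotopy formulae are used as in the integer-order theory \cite{Olver,AB}. The use of second variations along oscillating data is related to higher-order linearization in inverse problems \cite{KLU}.

\section{Description of the approach}

\subsection{Equations and solutions}

Let $\Omega\subset\R^d$ be a domain, $0<T<\infty$ and $Q=(0,T)\times\Omega$. Let $k$ be smooth and positive on an open interval $U$, let $K'=k$, and fix $u_\circ\in U$. The equation under study is
\begin{equation}\label{TFDE}
E[u]\equiv\Da u-\Delta K(u)=0,\qquad \alpha>0,\quad\alpha\notin\mathbb N,\quad n=[\alpha]+1 .
\end{equation}
Denote by $I^\mu$ the Riemann-Liouville integral with lower limit $0$. For $\mu\in\R$ put $D^\mu=\partial_t^NI^{N-\mu}$, where $N\ge0$ is any integer greater than $\mu$ \cite{SKM}. Set $m=0$ in the Riemann-Liouville case and $m=n$ in the Caputo case, and introduce the Fr\'echet space $\F=W^{m,1}(0,T)\cap C^\infty(0,T]$. The numbers $f^{(j)}(0)$, $0\le j<m$, are called the \emph{initial values} of $f\in\F$; there are none if $m=0$. In both cases
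\[
\Da f=D^\alpha\bar f,\qquad \bar f=f-\sum_{j<m}f^{(j)}(0)\,t^j/j!.
\]
Let $\F_0\subset\F$ consist of the functions vanishing near $0$. Its closure consists of the functions with zero initial values, as is seen by cutting off $f^{(m)}$.

A function $u\in C^\infty(\Omega';\F)$, with $\Omega'\subset\Omega$ open, is called \emph{admissible}. A \emph{solution} is an admissible function with values in $U$ that satisfies (\ref{TFDE}) on $(0,T]\times\Omega'$. In all statements about solutions it is assumed that $\alpha<2$ and, in the Riemann-Liouville case, that at least one solution exists. The latter is true if $0\in U$ or $(0,\infty)\subset U$: take $u=0$ or $u=t^{\alpha-1}$.

\subsection{Conserved vectors with memory}

A continuous linear map $L:\F\to C^\infty(Q)$ is called a \emph{memory operator} if it has two properties.
\begin{itemize}
\item[(a)] There is an integer $M$ (the order of $L$) such that $|Lf(t,x)|\le c(t,x,t_1)\|f\|_{C^M[0,t]}$ whenever $f$ vanishes on an interval $(0,t_1]$.
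\item[(b)] For each $(t,x)$ there is a real-analytic function $\kappa$ on $(0,t)$ (the kernel) such that $Lf(t,x)=\int\kappa f\,d\tau$ for $f\in C_c^\infty(0,t)$.
\end{itemize}
If the kernel at $(t,x)$ is zero, then $Lf(t,x)$ is a linear combination of $f^{(i)}(t)$, $i\le M$, and the initial values.

A \emph{memory class} $\M$ is a $C^\infty(Q)$-module of memory operators that contains the identity, $\Da$ and the initial values, and is closed under $L\mapsto\partial_tL$ and $L\mapsto\partial_{x_j}L$. The basic example is the class $\M_{\rm fr}$ spanned by the initial values and all $D^\mu$, $\mu\in\R$. Larger classes accommodate the weighted and hypergeometric kernels used in \cite{L} for the nonlinear Caputo equation.

Fix $\M$. A \emph{differential function} is an expression
\[
G[u](t,x)=g(t,x,u,z_1,\dots,z_N),\qquad z_a=\bigl(L_a\,\partial_x^{\gamma_a}u(\cdot,x)\bigr)(t,x),\quad L_a\in\M,
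\]
with $g\in C^\infty(Q\times U\times\R^N)$. It is defined for admissible $u$ wherever $u(t,x)\in U$. It is called \emph{analytic} if, near each point, $g$ extends to complex $z$ as a smooth function holomorphic in $z$. Polynomials in $z$ with smooth coefficients are examples. The total derivatives $D_t$, $D_x$ preserve both classes of functions, and $\Delta$, $\dv$ are understood as total operators.

A vector $C=(C^t,C^x)$ of differential functions is \emph{conserved} if $\Dv C\equiv D_tC^t+\dv C^x$ vanishes on all solutions. As in \cite{Olver}, it is \emph{trivial} if it is the sum of a vector vanishing on all solutions and a vector whose divergence vanishes identically. Two vectors are \emph{equivalent} if their difference is trivial.

Some restriction on the memory is unavoidable. If time integrals of all differential functions were allowed, then adding $(\dv H,-D_tH)$ with $H=\int_{t_1}^tC^x\,d\tau$ would turn every conserved vector into $(C^t|_{t=t_1},0)$.

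A formal version of these notions is also needed. We write $G\approx0$ if there is an $M$ such that $G[u](t,x)=0$ for all admissible $u$ and all points at which
\begin{equation}\label{EM}
D_t^iD_x^\gamma E[u](t,x)=0,\qquad i\le M,\quad|\gamma|\le M .
\end{equation}
Replacing ``vanishes on all solutions'' by ``$\approx0$'' defines \emph{formally} conserved, trivial and equivalent vectors.

\subsection{Projection and Euler operators}

The kernels $(t-\tau)^{-\alpha-1-i}/\Gamma(-\alpha-i)$ of $\partial_t^i\Da$, $i\ge0$, are linearly independent. So, given $M$, there are $\theta_0,\dots,\theta_M\in C_c^\infty(0,1)$ with $(D^{\alpha+i}\theta_j)(1)=\delta_{ij}$ for $i,j\le M$. For fixed $t$ put
\[
(\Pi_tu)(\tau,x)=u(\tau,x)-\sum_{j\le M}t^{\alpha+j}\theta_j(\tau/t)\,D_t^jE[u](t,x),\qquad
(\pi G)[u](t,x)=G[\Pi_tu](t,x).
\]
The function $\Pi_tu$ equals $u$ near $\tau=0$ and near $\tau=t$, and it satisfies (\ref{EM}) at time $t$ for all $x$ in its domain. The operator $\pi$ preserves (analytic) differential functions and commutes with $D_x$. It does not change functions of $t$, $x$ and the spatial derivatives of the initial values. Integration along the segment from $\Pi_tu$ to $u$ gives
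\begin{equation}\label{Had}
G-\pi G=\sum G_{i\gamma}\,D_t^iD_x^\gamma E,
\end{equation}
a finite sum whose coefficients are differential functions. Hence $G\approx0$ if and only if $\pi G=0$ for all large $M$, and also if and only if $G$ is a sum of the form (\ref{Had}). In particular, the relation $\approx$ can be differentiated.

The linearization of $G$ has the form $G'[u]\phi=\sum_\gamma G_\gamma\partial_x^\gamma\phi$, where each $G_\gamma$ is a finite combination of operators from $\M$ with differential functions as coefficients. Define the Euler operator by $\delta G=\sum_\gamma(-D_x)^\gamma G_\gamma$, where $D_x$ acts on both coefficients and operators. Then $G'[u]\phi-(\delta G)\phi$ is a spatial divergence, so
\begin{equation}\label{Euler}
\int G'[u]\bigl(\zeta(x)f(\tau)\bigr)\,dx=\int\zeta\,(\delta G)f\,dx,\qquad f\in\F,\quad\zeta\in C_c^\infty .
\end{equation}
It follows that $\delta\dv H=0$ and $(\delta D_tG)f=D_t((\delta G)f)$. A relation $\approx$ containing an arbitrary function $f$ will always hold with $M$ independent of $f$.

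\begin{lemma}\label{L:hom}
If $(\delta G)f=0$ identically for all $f\in\F_0$, then $G=G_0+\dv H$, where $G_0$ depends only on $t$, $x$ and the spatial derivatives of the initial values. If $G$ is analytic, so are $G_0$ and $H$.
\end{lemma}

\begin{proof}
Take a smooth $\vartheta$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. For fixed $t$ let
\[
u^0(\tau,x)=u_\circ+\vartheta(\tau/t)\sum_{j<m}\frac{\tau^j}{j!}\,\partial_\tau^j(u-u_\circ)(0,x),\qquad u^s=u^0+s(u-u^0).
\]
Then $u^s(t,x)\in U$ for $0\le s\le1$. Since $u-u^0$ has zero initial values, it is annihilated by $\delta G[u^s]$. Therefore $G[u]-G[u^0]=\int_0^1G'[u^s](u-u^0)\,ds$ is a spatial divergence.
\end{proof}

\section{Conservation laws for the linear TFDE}

In this section $k=1$, $U=\R$, $0<\alpha<2$ and $\M=\M_{\rm fr}$. Analyticity is not assumed.

\subsection{Relations on solutions}

Put $\Phi_\nu=t^\nu/\Gamma(\nu+1)$. Let $\sigma=0$ in the Caputo case and $\sigma=\alpha-n$ in the Riemann-Liouville case. Every solution satisfies $u=I^\alpha\Delta u+\sum_{j<n}a_j(x)\Phi_{\sigma+j}$ with some functions $a_j$. Hence
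\begin{equation}\label{rel}
\Delta D^\mu u=D^{\mu+\alpha}u-\sum_{j<n}a_j\Phi_{\sigma+j-\mu-\alpha},\qquad\mu\in\R .
\end{equation}
In the Caputo case the $a_j$ are the initial values. In the Riemann-Liouville case they are linear differential functions, found from the Wronskian system for $u-I^\alpha\Delta u$. The conserved vectors $(\rho(x,\partial_x^\gamma a_j),0)$ merely express that the initial data do not depend on time. A vector equivalent to one of them will be called \emph{negligible}. In the Caputo case negligible vectors are trivial.

Let $h$ run over a basis of homogeneous harmonic polynomials. The products $h(\xi)|\xi|^{2e}$, $e\ge0$, form a basis of all polynomials.

\begin{lemma}\label{L:ind}
At each point of $Q$, the functionals $h(\partial_x)D^\mu u$ $(\mu\in\R)$ and $\partial_x^\gamma a_j$ are linearly independent on solutions.
\end{lemma}

\begin{proof}
Suppose that $\sum c_{h\mu}h(\partial_x)D^\mu u+\sum R_j(\partial_x)a_j=0$ at $(t,x)$. Substitute the solutions
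\begin{equation}\label{ML}
\phi_{j,\xi}=e^{\xi\cdot x}\sum_{e\ge0}|\xi|^{2e}\Phi_{\sigma+j+e\alpha},\qquad\xi\in\R^d,
\end{equation}
and expand in $\xi$. This gives $\sum_\mu c_{h\mu}\Phi_{\sigma+j+e\alpha-\mu}(t)=0$ for large $e$. Since $\Phi_{\nu-\mu}/\Phi_\nu\sim(\nu/t)^\mu$ as $\nu\to\infty$, all $c_{h\mu}$ vanish. Then $R_j=0$.
\end{proof}

Write $\alpha=p/q$ in lowest terms, and put $p=\infty$ if $\alpha$ is irrational. Given finitely many differential functions, one can choose $\mu_1,\dots,\mu_N$, pairwise incongruent modulo $\mathbb Z+\alpha\mathbb Z$, so that every order $\mu$ occurring in them equals $\mu_l+i+e\alpha$ with integers $0\le i<p$, $e\ge0$. By (\ref{rel}), on solutions these functions depend only on $t$, $x$ and the spatial derivatives of
\begin{equation}\label{coord}
Y_{l,i}=D^{\mu_l+i}u\quad(0\le i<p),\qquad a_j\quad(j<n).
\end{equation}
The numbers $\mu_l+i+e\alpha$ are distinct. By Lemma~\ref{L:ind}, any finite set of these spatial derivatives takes arbitrary values on solutions, so they serve as coordinates. For rational $\alpha$, iteration of (\ref{rel}) shows that $Y=D^\mu u$ satisfies
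\begin{equation}\label{high}
D_t^pY=\Delta^qY+\sum_{j<n,\;e<q}\Phi_{\sigma+j+e\alpha-\mu-p}\,\Delta^ea_j
\end{equation}
(for $\alpha=1/q$ equations of this type are known, see \cite{BMN}).

\begin{lemma}\label{L:neg}
A conserved vector is negligible if and only if $C^t=\rho(t,x,\partial_x^\gamma a_j)+\dv H$ on solutions, for some $\rho$ and some differential functions $H$.
\end{lemma}

\begin{proof}
If $\Dv C=0$ identically and $f\in\F_0$, then $(\delta C^t)f$ is independent of $t$ and vanishes for small $t$. So Lemma~\ref{L:hom} proves necessity. Conversely, after subtracting $(\dv H,-D_tH)$ one may assume $C^t=\rho$. Then $\partial_t\rho+\dv C^x=0$ is an identity in the coordinates (\ref{coord}). Let $F=C^x|_{Y=0}$. The vector $(0,C^x-F)$ has identically zero divergence. On solutions, $(\rho,F)=(\rho|_{t=T/2},0)+(\dv H_1,-D_tH_1)$, where $H_1=-\int_{T/2}^tF\,dt$ is computed with the $a_j$ held fixed.
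\end{proof}

\subsection{The adjoint equation for rational order}

\begin{lemma}\label{L:adj}
Let $\alpha=p/q$. A differential function $\lambda$ that satisfies $(-D_t)^p\lambda=\Delta^q\lambda$ on solutions coincides on solutions with a function of $t$ and $x$.
\end{lemma}

\begin{proof}
Linearize $\lambda$ at a solution defined over a ball. By (\ref{rel}), the result acts on solutions $\phi$ as
\[
\psi[\phi]=\sum c_{h\mu}(t,x)\,h(\partial_x)D^\mu\phi+\sum R_j(t,x,\partial_x)\,a_j[\phi],
\]
and $(-\partial_t)^p\psi[\phi]=\Delta^q\psi[\phi]$ for every solution $\phi$. It suffices to show that $\psi=0$, since then $\lambda[u]=\lambda[0]$. Differentiating the coefficients of $\psi$ in $x$ gives an expression with the same property, because $\partial_x\phi$ is also a solution.

Introduce the symbol $c=\sum c_{h\mu}h(\xi)|\xi|^{2\mu/\alpha}$. If $c=0$, then the terms of highest order in the equation for $\psi$ show that all $R_j$ vanish. Assume $c\ne0$. By (\ref{rel}) and Lemma~\ref{L:ind},
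\[
(-\partial_t-|\xi|^{2/\alpha})^p\,c=\bigl((\nabla_x+\xi)\cdot(\nabla_x+\xi)\bigr)^q c .
\]
Let $c^0$ be the homogeneous part of $c$ of highest degree in $\xi$. For odd $p$ the highest terms give $c^0=0$, a contradiction. For even $p$ the terms $|\xi|^{2q}c$ cancel, and since $2/\alpha>1$ one obtains $\xi\cdot\nabla_xc^0=0$.

On the sphere $|\xi|=1$, the even and odd parts of $c^0$ are restrictions of homogeneous polynomials $S$ in $\xi$ with $\xi\cdot\nabla_xS=0$. Such Killing tensors are polynomial in $x$. Indeed, induction on $r$ gives
\[
(\xi\cdot\nabla_x)^r(\eta\cdot\nabla_\xi)^rS=(-1)^rr!\,(\eta\cdot\nabla_x)^rS,\qquad\eta\in\R^d,
\]
and the left side is zero for $r>\deg S$. So sufficiently many $x$-differentiations remove $c^0$. By induction on the number of degrees present, $c$ is a polynomial in $x$. After differentiating $\psi$ we may assume that $c\neq0$ is independent of $x$. Then so are the $R_j$, by the case $c=0$.

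Now substitute (\ref{ML}) and write $\psi[\phi_{0,\xi}]=e^{\xi\cdot x}\sum h(\xi)|\xi|^{2e}\psi_{h,e}(t)$. Then $(-\partial_t)^p\psi_{h,e}=\psi_{h,e-q}$, with $\psi_{h,e}=0$ for $e<0$. So every $\psi_{h,e}$ is a polynomial. On the other hand, for $e=e_0+rq$ with $r$ large,
\[
t^{-rp}\psi_{h,e}=\sum_\mu\frac{c_{h\mu}(t)\,t^{\sigma+e_0\alpha-\mu}}{\Gamma(\sigma+e_0\alpha+rp-\mu+1)} .
\]
The reciprocals of these denominators are linearly independent as sequences in $r$, on every tail. Hence each numerator is a Laurent polynomial in $t$. Taking $e_0=0$ and $e_0=1$, and recalling that $\alpha\notin\mathbb N$, we get $c_{h\mu}=0$. This is a contradiction.
\end{proof}

\subsection{The complete set of conserved vectors}

Let $\alpha=p/q$ and $\mu\in\R$, and let $v\in C^\infty(Q)$ solve $(-\partial_t)^pv=\Delta^qv$. By (\ref{high}), the following vector $C_{\mu,v}$ is conserved:
\begin{align*}
C^t&=\sum_{i<p}\bigl((-\partial_t)^{p-1-i}v\bigr)D^{\mu+i}u-\sum_{j<n,\;e<q}\Delta^ea_j\int_{T/2}^tv\,\Phi_{\sigma+j+e\alpha-\mu-p}\,d\tau,\\
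C^x&=\sum_{e<q}\bigl(\Delta^eD^\mu u\;\nabla\Delta^{q-1-e}v-\Delta^{q-1-e}v\;\nabla\Delta^eD^\mu u\bigr).
\end{align*}

\begin{theorem}\label{T:lin}
If $\alpha$ is irrational, every conserved vector of the linear equation in the class $\M_{\rm fr}$ is negligible. If $\alpha=p/q$, every such vector is the sum of a negligible vector and a finite sum $\sum_lC_{\mu_l,v_l}$, with the $\mu_l$ pairwise incongruent modulo $1/q$. This finite sum is negligible if and only if every $v_l$ is a polynomial in $t$.
\end{theorem}

\begin{proof}
Use the coordinates (\ref{coord}), and let $\Lambda_{l,i}$ be the usual spatial variational derivative of $C^t$ with respect to $Y_{l,i}$. The variational derivatives of the conservation equation are
\[
D_t\Lambda_{l,i}+\Lambda_{l,i-1}=0\quad(1\le i<p),\qquad D_t\Lambda_{l,0}+\Delta^q\Lambda_{l,p-1}=0\quad(\text{if }p<\infty).
\]
If $p=\infty$, then $\Lambda_{l,i}=0$ for large $i$, and hence for all $i$. If $p<\infty$, Lemma~\ref{L:adj} gives $\Lambda_{l,p-1}=v_l(t,x)$, and subtracting $\sum C_{\mu_l,v_l}$ makes all $\Lambda_{l,i}$ zero. In both cases the classical homotopy formula gives $C^t=C^t|_{Y=0}+\dv H$, and Lemma~\ref{L:neg} applies.

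By (\ref{high}), the densities of $C_{\mu+1,v}$ and $C_{\mu,-v_t}$ differ by the divergence $v\Delta^qD^\mu u-D^\mu u\,\Delta^qv$ and by terms in the $a_j$. So $\sum C_{\mu_l,v_l}$ differs from $\sum C_{\mu_l-r,(-\partial_t)^rv_l}$ by a negligible vector, for every integer $r\ge0$. This proves the ``if'' part. Conversely, suppose that the first sum is negligible, and take $H$ from Lemma~\ref{L:neg}. For large $r$, the function $H$ and the divergences just introduced are expressible in coordinates (\ref{coord}) based on the orders $\mu_l-r$ and, if necessary, on orders from other congruence classes. The variational derivative with respect to $Y_{l,p-1}$ then gives $\partial_t^rv_l=0$.
\end{proof}

For instance, $\alpha=1/2$, $d=1$ and $v=e^{x-t}$ give a law that is not negligible.

\section{Conservation laws for the nonlinear TFDE}

In this section $k$ is nonconstant and $\M$ is any memory class. Put
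\[
V(\M)=\{v\in C^\infty(Q):\ \Delta v=0\ \text{ and }\ v\Da=\partial_tP\ \text{ for some }P\in\M\}.
\]
For $v\in V(\M)$ the vector (\ref{Cv}) satisfies $\Dv C_v=vE$. Different choices of $P$ change it by a vector with identically zero divergence.

\begin{theorem}\label{T:main}
Let $\alpha\in(0,1)\cup(1,2)$ and $d\ge1$, and let $\Da$ be of either type. Every analytic conserved vector of Eq.~(\ref{TFDE}) is equivalent, within the class of analytic vectors, to $C_v$ for exactly one $v\in V(\M)$.
\end{theorem}

This is an immediate consequence of the next two theorems.

\begin{theorem}\label{T:formal}
Let $\alpha>0$ be any noninteger. Every smooth formally conserved vector is formally equivalent to $C_v$ for exactly one $v\in V(\M)$. For an analytic vector, the equivalence holds within the analytic class.
\end{theorem}

\begin{theorem}\label{T:hidden}
Let $\alpha\in(0,1)\cup(1,2)$. If an analytic differential function $G$ vanishes on all solutions, then $G\approx0$.
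\end{theorem}

Below, when a point $x_0$ is fixed, the origin is moved to it, and $u_j(t,x)$ denotes the homogeneous part of degree $j$ of the Taylor series of $u$ in $x$. Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$, and let $\Delta^{-1}$ be the inverse of $\Delta:|x|^2\mathcal P_j\to\mathcal P_j$. Every $w_j\in\mathcal P_j$ is the sum of its \emph{harmonic part} and $\Delta^{-1}\Delta w_j$.

\subsection{Classification of formal conservation laws}

\begin{lemma}\label{L:cont}
Given $r$ and $M_0$, there is an $M$ with the following property. Let $u$ satisfy (\ref{EM}) at $(t_0,0)$, and let $u_0(t)\in U$ for $t_0\le t\le T$. Then for small $\varepsilon>0$ there are admissible functions $u^\varepsilon$ such that $u_0^\varepsilon=u_0$ and
\[
D_x^\gamma E[u^\varepsilon](t,0)=0\qquad\text{for }|\gamma|\le r,\quad t_0-\varepsilon\le t\le T.
\]
Moreover, $u^\varepsilon-u$ is a polynomial in $x$ of degree at most $r+2$, whose coefficients vanish for $t\le t_0-2\varepsilon$ and tend to zero in $C^{M_0}[0,t_0]$.
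\end{lemma}

\begin{proof}
One has $E_j[u]=\Da u_j-k(u_0)\Delta u_{j+2}-N_j[u]$, where $N_j$ is a smooth function of the values of $u_0,\dots,u_{j+1}$ at time $t$. Take a smooth $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\chi_\varepsilon=\chi((t-t_0)/\varepsilon)$. For $t\ge t_0-2\varepsilon$ and $j=0,\dots,r$ define
\[
u^\varepsilon_{j+2}=u_{j+2}+k(u_0)^{-1}\Delta^{-1}\bigl(\chi_\varepsilon E_j[u]+D^\alpha(u_j^\varepsilon-u_j)-N_j[u^\varepsilon]+N_j[u]\bigr),
\]
and leave everything else unchanged. Then $E_j[u^\varepsilon]=(1-\chi_\varepsilon)E_j[u]$. If $M\ge r$, condition (\ref{EM}) gives $\chi_\varepsilon E_j[u]\to0$ in $C^M[0,t_0]$. Each step of the recursion loses at most $n$ derivatives, so $M=M_0+r+nr$ suffices.
\end{proof}

Thus $G[u^\varepsilon]\to G[u]$ at $(t_0,0)$ if the operators in $G$ have order at most $M_0$. The hypothesis on $u_0$ can always be met by changing $u$ for $t>t_0$. By property (a), such a change does not affect differential functions at time $t_0$.

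\begin{proof}[Proof of Theorem~\ref{T:formal}]
By (\ref{Had}) and integration by parts, we may change $C$ by a vector $\approx0$ so that $\Dv C=\lambda E$ for a differential function $\lambda$. Put $\Lambda=\delta C^t$ and apply the Euler operator:
\begin{equation}\label{det}
D_t(\Lambda f)\approx\lambda\,\Da f-k(u)(\Delta\lambda)f,\qquad f\in\F .
\end{equation}
Applying $\Delta$ gives
\begin{equation}\label{det2}
D_t\Delta(\Lambda f)\approx(\Delta\lambda)\,\Da f-\Delta\bigl(k(u)\Delta\lambda\bigr)f .
\end{equation}

\emph{Step 1: $\Delta\lambda\approx0$.} Let $L_1,\dots,L_N$ be the operators occurring in $\Lambda$ and $\Delta\Lambda$. Fix a point $(t_0,0)$ and an interval $J=[t_0,t_2]$, $t_0<t_2<T$. Consider the space of all $(c_1,\dots,c_N,a,b)\in C^\infty(J)^{N+2}$ such that
\[
\frac{d}{dt}\sum_ic_i(t)\,L_if(t,0)=a\,\Da f-bf\quad\text{on }J\quad\text{for all }f\in\F .
\]
If all $c_i$ vanish at both ends of $J$, then $\int_J(a\Da f-bf)\,dt=0$. Taking $f\in C_c^\infty(0,t_0)$ gives
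\[
\int_Ja(t)(t-\tau)^{-\alpha-1}dt=0
\]
for $0<\tau<t_0$, and by analyticity for all $\tau<t_0$. Expansion at $\tau=-\infty$ shows that all moments of $a$ vanish. So $a=0$, and then $b=0$. Hence the pairs $(a,b)$ form a space of dimension at most $2N$, and their components lie in a finite-dimensional space $W\subset C^\infty(J)$.

Choose two disjoint finite sets $S,S'$ in the interior of $J$ such that an element of $W$ vanishing on either of them is zero. (The set $S'$ can be a small translate of $S$.) Choose $u',u''\in U$ with $k(u')\ne k(u'')$. Let $u$ satisfy (\ref{EM}) at $(t_0,0)$ with $M$ large. Change it for $t>t_0$ so that $u_0(t)\in U$ there, $u_0=u'$ on $S$ and $u_0=u''$ on $S'$. For the functions $u^\varepsilon$ of Lemma~\ref{L:cont}, with $r$ large, (\ref{det}) and (\ref{det2}) are equalities on $J\times\{0\}$. So both $\nu=\Delta\lambda[u^\varepsilon](\cdot,0)$ and $k(u_0)\nu$ belong to $W$. Restriction to $S$ and to $S'$ gives $k(u')\nu=k(u_0)\nu=k(u'')\nu$. Thus $\nu=0$, and $\varepsilon\to0$ yields $\Delta\lambda[u](t_0,0)=0$. The required $M$ does not depend on the point.

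\emph{Step 2: $\lambda\approx v(t,x)$ with $\Delta v=0$.} For large $M$ one has $\Delta\pi\lambda=\pi\Delta\lambda=0$ identically. Put $v=\pi\lambda[u_\circ]$. Given $u$ and a point $(t_0,x_0)$, let $\hat u=u_\circ+\zeta(x)(u-u_\circ)$, where the cut-off $0\le\zeta\le1$ equals $1$ near $x_0$ and has small support. At time $t_0$ the function $\pi\lambda[\hat u]-v$ is harmonic and compactly supported, hence zero. So $\pi\lambda=v$.

\emph{Step 3: $v\in V(\M)$.} Now (\ref{det}) reads $D_t(\Lambda f)\approx v\Da f$. Let $u$ and $\tilde u$ both satisfy (\ref{EM}) at $(t_0,0)$ with $M$ large, and apply Lemma~\ref{L:cont} to both. If $f$ vanishes on $(0,t_0-\varepsilon]$, integration over $[t_0-\varepsilon,t_0]$ gives
\[
\Lambda[u^\varepsilon]f=\int_{t_0-\varepsilon}^{t_0}v\,\Da f\,dt=\Lambda[\tilde u^\varepsilon]f\qquad\text{at }(t_0,0).
\]
The kernel of $\Lambda[u^\varepsilon]-\Lambda[\tilde u^\varepsilon]$ is analytic and vanishes near $t_0$, so it is zero. Hence this difference annihilates $\F_0$, and so does its limit $\Lambda[u]-\Lambda[\tilde u]$. Take $\tilde u=\Pi_{t_0}u_\circ$. It follows that $\Lambda f\approx Pf$ for $f\in\F_0$, where $P\in\M$ is obtained by replacing each coefficient $G$ of $\Lambda$ by $\pi G[u_\circ]$. Consequently $\partial_tP-v\Da$ annihilates $\F_0$, and therefore equals $\sum_{j<m}c_j(t,x)f^{(j)}(0)$. Subtracting from $P$ the same sum with $t$-primitives of the $c_j$ as coefficients gives $\partial_tP=v\Da$.

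\emph{Step 4: $C-C_v$ is formally trivial.} Rename this difference $C$. Then $(\delta C^t)f\approx0$ for $f\in\F_0$. For such $f$, the variation of $\Pi_tu$ in the direction $\zeta(x)f(\tau)$ has compact support in $x$ and values in $\F_0$. So the chain rule and (\ref{Euler}) show that $(\delta\pi C^t)f=0$ identically when $M$ is large. By Lemma~\ref{L:hom}, $C^t\approx G_0+\dv H$. With $F=C^x+D_tH$ one has $D_tG_0+\dv F\approx0$. Applying $\pi$ with $M$ large gives $D_tG_0+\dv\pi F=0$ identically. Thus
\[
C\approx(G_0,\pi F)+(\dv H,-D_tH),
\]
and the right side has identically zero divergence. All operations used preserve analyticity.

\emph{Step 5: uniqueness.} If $C_v$ is formally trivial, then $vE=\Dv C_1$ with $C_1\approx0$. By (\ref{Had}),
\[
(\delta C_1^t)f\approx\sum_i\bigl(A_i\,\partial_t^i\Da f+B_i\,\partial_t^if\bigr),
\]
a finite sum whose coefficients are differential functions. Its total $t$-derivative is $\approx v\Da f$. Comparison of kernels gives $D_tA_i+A_{i-1}\approx0$ for $i\ge1$, and $D_tA_0\approx v$. By downward induction all $A_i\approx0$, so $v=0$.
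\end{proof}

\subsection{Solutions with prescribed Taylor expansions}

From now on $\alpha<2$. For $1<s<\infty$ put $X=L^s((0,T)\times\R^d)$, and let $Z$ be the completion of the restrictions of functions from $C_c^\infty((0,\infty)\times\R^d)$ in the norm $\|z\|_{L^s(0,T;W^{2,s})}+\|D^\alpha z\|_X$. The following special case of the main theorem of Kim, Kim and Lim \cite{KKL} will be used. \emph{If $0<\alpha<2$, the coefficients $a,b,c$ are bounded, and $a$ is uniformly continuous with $\inf a>0$, then $D^\alpha-a\Delta-b\cdot\nabla-c$ is an isomorphism of $Z$ onto $X$.}

Fix $s$ so large that $\alpha-1/s>n-1$ and $z,\nabla z\in L^\infty$ for $z\in Z$. The second condition can be met for the following reason. For large $s$, the function $z=I^\alpha D^\alpha z$ belongs to $C^\beta([0,T];L^s)$ with $\beta=\min(\alpha,1)/2$. Averaging over a time interval of length $\varepsilon$ splits $z(t)$ into a term $O(\varepsilon^\beta)$ in $L^s$ and a term $O(\varepsilon^{-1/s})$ in $W^{2,s}$. So $z(t)$ is bounded in the interpolation space $(L^s,W^{2,s})_{\beta/(\beta+1/s),\infty}$, which embeds in $C^1_b$ for large $s$.

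\begin{lemma}\label{L:ex}
Let $\hat u:[0,2T]\times\R^d\to U$ be smooth and constant for large $|x|$. If $g\in C_c^\infty([0,2T]\times\R^d)$ is small in $X$, then there is an admissible $z$ with zero initial values such that $\hat u+z\in U$ and
\begin{equation}\label{zeq}
D^\alpha z=\Delta\bigl(K(\hat u+z)-K(\hat u)\bigr)+g\qquad\text{on }(0,T]\times\R^d .
\end{equation}
If $g=0$ for $t\le t_1$, then $z=0$ for $t\le t_1$. For each $M$ there is an $M'$ such that $z\to0$ in $C^M([t_1,T]\times\R^d)$, for any $t_1>0$, when $g\to0$ in $C^{M'}$ with supports in a fixed compact set.
\end{lemma}

\begin{proof}
We use Angenent's parameter trick \cite{Ang}. Put $f^{\rho,y}(t,x)=f(\rho t,x+y)$ and consider
\[
\rho^{-\alpha}D^\alpha z-\Delta\bigl(K(\hat u^{\rho,y}+z)-K(\hat u^{\rho,y})\bigr)=g .
\]
The expression under the minus sign is linear in $(z,\nabla z,\Delta z)$ with coefficients depending smoothly on $z$, $\nabla z$ and the derivatives of $\hat u^{\rho,y}$. So the left side is a smooth map of $(z,\rho,y)$ near $(0,1,0)\in Z\times\R\times\R^d$ into $X$. Its $z$-derivative at this point is invertible by \cite{KKL}. The implicit function theorem gives a unique small solution $z=\mathcal S(\rho,y,g)$, which is smooth in all arguments and vanishes for $g=0$.

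Let $z=\mathcal S(1,0,g)$. By uniqueness on $(0,t_1)$, the inverse of the linearized operator preserves vanishing for $t\le t_1$. Hence so does the iteration that produces $z$. Local uniqueness also gives $z^{\rho,y}=\mathcal S(\rho,y,g^{\rho,y})$ for $\rho\le1$ and $(\rho,y)$ near $(1,0)$. Differentiating in $\rho$ and $y$ shows that all functions $(t\partial_t)^i\partial_x^\gamma z$ belong to $Z$, and that each tends to zero in $Z$ when $g\to0$ in $C^{i+|\gamma|}$ with fixed support. H\"older's inequality in $t$ and the Sobolev embedding in $x$ give
\[
|\partial_t^i\partial_x^\gamma z|\le c_{i\gamma}\,t^{\alpha-1/s-i},
\]
with $c_{i\gamma}$ controlled by finitely many of these norms. Since $\alpha-1/s>n-1$, all assertions follow.
\end{proof}

Fix $(t_0,0)\in Q$. A \emph{seed} is an admissible function $u^*$ that has values in $U$ and satisfies (\ref{TFDE}) for $0<t\le t_1$ and $x$ near $0$, with some $t_1<t_0$. In the Riemann-Liouville case a translate of any solution is a seed. In the Caputo case there are seeds whose initial values near $x=0$ are arbitrary polynomials $\varphi_j$ with $\varphi_0(0)\in U$. Indeed, take $\hat u=\sum_{j<n}t^j\varphi_j/j!$ near $(t,x)=(0,0)$, and let $g$ be $\Delta K(\hat u)$ cut off to a short initial time interval. Then $\hat u+z$ is a seed.

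Put $B=K^{-1}$, and fix a seed. Choose harmonic polynomials $h_j(t,\cdot)\in\mathcal P_j$, smooth in $t\in(0,T]$, with $h_0(t)\in K(U)$. Require that for $t\le t_1$ they equal the harmonic parts of $K(u^*)_j$; otherwise they are arbitrary. The recursion
\begin{equation}\label{rec}
w_j=h_j+\Delta^{-1}\Da u_{j-2},\qquad u_j=B(w)_j\qquad(u_{-1}=u_{-2}=0)
\end{equation}
defines a power series in $x$ that satisfies (\ref{TFDE}), with $u_j=u_j^*$ for $t\le t_1$. Let $\Sigma$ be the set of all series obtained in this way. Differential functions can be evaluated on them at $(t_0,0)$.

\begin{lemma}\label{L:approx}
If $G$ vanishes on all solutions, then it vanishes at $(t_0,0)$ on $\Sigma$.
\end{lemma}

\begin{proof}
For $u\in\Sigma$ and large $R$ put $\tilde u=u^*+\sum_{j\le R}(u_j-u_j^*)$. For small $|x|$ this function has values in $U$, and $E[\tilde u]$ is smooth, is zero for $t\le t_1$, and vanishes to order $R-1$ at $x=0$. Let $\zeta$ be a cut-off equal to $1$ near $0$. Then $g=-\zeta(x/\varepsilon)E[\tilde u]$ tends to zero in $C^{R-2}$ as $\varepsilon\to0$; extend it past $t=T$ with the same property. Apply Lemma~\ref{L:ex} with a fixed $\hat u$ equal to $\tilde u$ for $t_1\le t\le T$ and small $|x|$. Since $z=0$ for $t\le t_1$, Eq.~(\ref{zeq}) shows that $\tilde u+z$ is a solution near $x=0$. If $R$ is large, then $0=G[\tilde u+z]\to G[u]$ at $(t_0,0)$.
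\end{proof}

\subsection{Absence of hidden relations}

\begin{proof}[Proof of Theorem~\ref{T:hidden}]
Let $M$ bound the orders of the operators and of the spatial derivatives in $G$. Let $f$ be an admissible function satisfying (\ref{EM}) at $(t_0,0)$. We must show that $G[f]=0$ at this point.

\emph{Step 1: coordinates.} Let $\mathcal V$ be the space of functionals on $\F$ spanned by the initial values and by the values at $(t_0,0)$ of the operators in $G$ and of $\partial_t^i$, $\partial_t^i\Da$, $i\le M$. An element of $\mathcal V$ with zero kernel is a combination of the initial values and of $\partial_t^i$ with $i\le M$. To see that higher derivatives do not occur, test it on $\theta((\tau-t_0)/\varepsilon)$, $\theta\in C_c^\infty(\R)$. The operators in $G$ give $O(\varepsilon^{-M})$, and the $\partial_t^i\Da$ give noninteger powers of $\varepsilon$. Complete these local functionals to a basis of $\mathcal V$ by $\ell_1,\dots,\ell_N$. Their kernels $\kappa_1,\dots,\kappa_N$ are linearly independent and, being analytic, remain so on every subinterval of $(0,t_0)$.

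Consider all functions and power series $u$ that satisfy (\ref{EM}) at $(t_0,0)$ and for which the harmonic parts $h_j$ of $K(u)_j$, $j\le M$, have the same derivatives of order $\le M$ at $t_0$ as those of $f$. Let $\mathbf a$ be the collection of the initial values of $u_0,\dots,u_M$, and let
\[
y(u)=(y_0,\dots,y_M),\qquad y_j=(\ell_1u_j,\dots,\ell_Nu_j)\in\mathcal P_j^N .
\]
By (\ref{EM}), the relations (\ref{rec}) hold at $t_0$ together with $M$ derivatives in $t$. Induction on $j$ shows that $\ell u_j$, for $\ell\in\mathcal V$ and $j\le M$, is a polynomial in $(\mathbf a,y)$ that is the same for all these $u$. Therefore $G[u](t_0,0)=g(\mathbf a,y(u))$, where $g$ is real-analytic on the whole space.

Seeds realize an open set of values of $\mathbf a$ (in the Riemann-Liouville case $\mathbf a$ is absent). So it suffices to fix a seed and to prove $g(\mathbf a,\cdot)=0$. Choose a compact interval $J\subset(t_1,t_0)$. Let $\Sigma'\subset\Sigma$ consist of the series with the above derivatives of the $h_j$ at $t_0$ and with $k'(u_0(t))\ne0$ on $J$. This set is not empty because $k$ is nonconstant. By Lemma~\ref{L:approx}, $g(\mathbf a,\cdot)$ vanishes on $y(\Sigma')$. It remains to prove the following claim:
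\begin{center}
\emph{if a smooth function $g(y)$ vanishes on $y(\Sigma')$, then so do its first derivatives.}
\end{center}
Indeed, all derivatives then vanish there, and an analytic $g$ is zero.

\emph{Step 2: oscillating variations.} Let $u\in\Sigma'$. Small variations $\eta_j$ of the $h_j$ supported in $J$ do not leave $\Sigma'$. For complex $\eta$, denote by a dot the first variation along $\eta$, and by two dots the mixed second variation along $\eta$ and $\bar\eta$. From (\ref{rec}),
\begin{align*}
\dot w_j&=\eta_j+\Delta^{-1}D^\alpha\dot u_{j-2},&\dot u&=B'(w)\dot w,\\
\ddot w_j&=\Delta^{-1}D^\alpha\ddot u_{j-2},&\ddot u&=B'(w)\ddot w+B''(w)|\dot w|^2 .
\end{align*}
Since $g$ vanishes on $y(\Sigma')$,
\begin{equation}\label{second}
dg\cdot y(\ddot u)+d^2g\bigl(y(\dot u),\overline{y(\dot u)}\bigr)=0\qquad\text{at }y(u).
\end{equation}
Take a real smooth function $\psi(t)$ supported in $J$ and a unit vector $e\in\R^d$. Put $\chi=e\cdot x/\sqrt{k(u_0(t))}$, and for $j\le M$ let $\eta_j$ be the harmonic part of
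\begin{equation}\label{lead}
e^{i\omega t}\,\omega^{j\alpha/2}\,\psi\,\frac{(e^{i\pi\alpha/4}\chi)^j}{j!},\qquad\omega\to+\infty .
\end{equation}
On smooth functions $a$ supported in $J$, the operator $D^\alpha$ is the Fourier multiplier $(i\tau)^\alpha$. Taylor expansion of the multiplier at $\tau=\omega$ gives the asymptotic series, valid in $C^\infty[0,T]$,
\[
D^\alpha(e^{i\omega t}a)\sim e^{i\omega t}\sum_{l\ge0}\binom{\alpha}{l}(i\omega)^{\alpha-l}a^{(l)} .
\]
By induction, each $\dot w_j$ and $\dot u_j$ is $e^{i\omega t}$ times an asymptotic series in powers of $\omega$ not exceeding $\omega^{j\alpha/2}$, with smooth coefficients supported in $J$. All remainders vanish for $t\le t_1$. The leading term of $\dot w_j$ is the full expression (\ref{lead}), because $B'(w_0)=1/k(u_0)$ and $\Delta\chi^j=j(j-1)\chi^{j-2}/k(u_0)$.

The kernels $\kappa_a$ are smooth on $J$, so integration by parts shows that $y(\dot u)$ decays faster than any power of $\omega$. In $|\dot w|^2$ the oscillation cancels. A second induction therefore gives, in $C^\infty[0,T]$, the estimate $\ddot w_j=O(\omega^{(j-2)\alpha/2})$ and the limit
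\begin{equation}\label{lim}
\omega^{-j\alpha/2}\,\ddot u_j\ \longrightarrow\ B''(w_0)\,\psi^2\,\frac{(2\cos(\pi\alpha/4)\,\chi)^j}{j!}.
\end{equation}

\emph{Step 3: proof of the claim.} Suppose that $dg\ne0$ at $y(u)$. Let $j$ be the largest index with $\partial g/\partial y_j\ne0$, and write $\partial g/\partial y_j=(A_1,\dots,A_N)$ with linear forms $A_a$ on $\mathcal P_j$. Divide (\ref{second}) by $\omega^{j\alpha/2}$ and use (\ref{lim}). Since $\cos(\pi\alpha/4)\neq0$, the limit is
\[
\sum_aA_a\bigl((e\cdot x)^j\bigr)\int_J\kappa_a\,\psi^2\,B''(w_0)\,k(u_0)^{-j/2}\,dt=0 .
\]
Here $\psi$ is arbitrary, $B''(w_0)=-k'(u_0)/k(u_0)^3$ does not vanish on $J$, and the $\kappa_a$ are independent on $J$. Hence $A_a((e\cdot x)^j)=0$ for all $a$ and $e$. The powers $(e\cdot x)^j$ span $\mathcal P_j$, so all $A_a$ vanish. This contradiction completes the proof.
\end{proof}

Analyticity cannot be dropped from Theorem~\ref{T:hidden}, because the nonlocal variables of solutions may obey inequalities. For the Caputo equation with $\alpha<1$ and $k=e^u$, the standard convexity inequality gives $\Da e^{-u}\le-e^{-u}\Da u=-\Delta u-|\nabla u|^2$. So every solution satisfies
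\[
I^\alpha\Delta u+e^{-u}-e^{-u(0,x)}\le0 .
\]
On the other hand, (\ref{EM}) leaves $I^\alpha\Delta u$ free. A smooth function of the left side that is nonzero exactly on the positive half-axis thus vanishes on solutions and is not $\approx0$.

\subsection{Explicit conserved vectors for the Riemann-Liouville and Caputo derivatives}

Let $\M=\M_{\rm fr}$. On functions with zero initial values, an operator $P\in\M_{\rm fr}$ is a finite sum $\sum c_\mu(t,x)D^\mu$. The $D^\mu$ are linearly independent at each point, as is seen by applying them to $\Phi_\nu$ with $\nu\to\infty$. So $\partial_tP=v\Da$ requires $\partial_tc_\mu+c_{\mu-1}=0$ for $\mu\ne\alpha$, and $\partial_tc_\alpha+c_{\alpha-1}=v$. A finite solution exists if and only if $v$ is a polynomial in $t$. This proves the following form of Theorem~\ref{T:main}.

\begin{theorem}\label{T:list}
Let $k$ be nonconstant and $\alpha\in(0,1)\cup(1,2)$. Up to equivalence, the analytic conserved vectors of Eq.~(\ref{TFDE}) in the class $\M_{\rm fr}$ are exactly the finite sums of the vectors
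\[
C^t=h(x)\sum_{i=0}^j(-1)^i\frac{j!}{(j-i)!}\,t^{j-i}\,D^{\alpha-1-i}\bar u,\qquad
C^x=t^j\bigl(K(u)\nabla h-h\,k(u)\nabla u\bigr),
\]
where $j=0,1,2,\dots$ and $h$ is harmonic in $\Omega$. Such a sum is trivial only if the corresponding sum of the multipliers $t^jh(x)$ is zero. For all noninteger $\alpha>0$, the same list describes the smooth formally conserved vectors up to formal equivalence.
\end{theorem}

For $d=1$ a basis is given by the multipliers $t^j$ and $xt^j$, $j\ge0$. In the Riemann-Liouville case the laws with $j<n$ are those of \cite{L,CF} for general $k$. The laws with $j=n$ were obtained in \cite{L} for $k=u^{2\alpha/(1-\alpha)}$. In fact they hold for every $k$, and no nonlinearity has additional laws.

Larger memory classes give more multipliers. If $a(t)$ is analytic on $[0,T)$, the operator
\[
P_af=\sum_{i<n}(-1)^ia^{(i)}D^{\alpha-1-i}\bar f+(-1)^n\int_0^ta^{(n)}\,I^{n-\alpha}\bar f\,d\tau
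\]
satisfies $\partial_tP_a=a\Da$, and together with $\M_{\rm fr}$ it spans a memory class. In this class $a(t)h(x)$ is a multiplier for every harmonic $h$. The Caputo vectors of \cite{L} correspond to $a=(T-t)^{\alpha-j}$, $1\le j\le n+1$, and $h=1$ or $h=x$.

\section{Conclusion}

For the nonlinear subdiffusion and diffusion-wave equations, all conservation laws with linear memory and analytic dependence on the derivative and memory variables have been found. The result covers every nonconstant positive diffusion coefficient, every space dimension and both types of derivative. The multipliers never depend on the solution or on the nonlinearity, and no nontrivial law of energy type exists. For the linear equation, the laws built from fractional integrals and derivatives have been classified as well.

Some cases are not settled here. For nonanalytic vectors of the nonlinear equation, and for $\alpha>2$, completeness is proved for formal conservation laws only. For the linear equation, memory classes larger than $\M_{\rm fr}$ have not been treated.

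\begin{thebibliography}{99}
\bibitem{AB} S.~C. Anco, G. Bluman, Direct construction method for conservation laws of partial differential equations. Part II: General treatment, Eur. J. Appl. Math. 13 (2002), 567--585.
\bibitem{Ang} S.~B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{BMN} B. Baeumer, M.~M. Meerschaert, E. Nane, Brownian subordinators and fractional Cauchy problems, Trans. Amer. Math. Soc. 361 (2009), 3915--3930.
\bibitem{CF} A. Cardone, G. Frasca-Caccia, Numerical conservation laws of time fractional diffusion PDEs, Fract. Calc. Appl. Anal. 25 (2022); arXiv:2203.01966.
\bibitem{HDL} A.~K. Halder, C.~T. Duba, P.~G.~L. Leach, Lie algebra and conservation laws for the time-fractional heat equation, arXiv:2001.07519.
\bibitem{Ibr} N.~H. Ibragimov, Nonlinear self-adjointness and conservation laws, J. Phys. A 44 (2011), 432002.
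\bibitem{KKL} I. Kim, K.-H. Kim, S. Lim, An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients, Adv. Math. 306 (2017), 123--176; arXiv:1505.00504.
\bibitem{KLU} Y. Kurylev, M. Lassas, G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018), 781--857.
\bibitem{L} S.~Yu. Lukashchuk, Conservation laws for time-fractional subdiffusion and diffusion-wave equations, Nonlinear Dyn. 80 (2015), 791--802; arXiv:1405.7532.
\bibitem{L2} S.~Yu. Lukashchuk, Constructing conservation laws for fractional-order integro-differential equations, Teoret. Mat. Fiz. 184 (2015), no.~2, 179--199.
\bibitem{Olver} P.~J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, New York, 1993.
\bibitem{PI} R.~O. Popovych, N.~M. Ivanova, Hierarchy of conservation laws of diffusion-convection equations, J. Math. Phys. 46 (2005), 043502.
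\bibitem{SKM} S.~G. Samko, A.~A. Kilbas, O.~I. Marichev, Fractional Integrals and Derivatives: Theory and Applications, Gordon and Breach, Yverdon, 1993.
\end{thebibliography}

\end{document}
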